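\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\ep}{\epsilon}
\newcommand{\thalf}{\tfrac{1}{2}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On the sixth moment of twisted Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We twist the Eisenstein series for the full modular group by any primitive character whose conductor $q$ is a power of a fixed odd prime. We prove that away from the cusps, all normalized moments of order less than six are bounded, as the Random Wave Conjecture predicts, and that the sixth moment is $O(\log^2 q)$. The eigenvalue may grow like a power of $q$, and the same holds for cusp forms.
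\end{abstract}

\maketitle

\section{Introduction}

The Random Wave Conjecture (RWC), which goes back to Berry \cite{ber} and to Hejhal and Rackner \cite{hejrac}, asserts that the values of an automorphic form of large eigenvalue are Gaussian. The same is expected of newforms of large level (compare \cite{ablm}). In particular every moment of a normalized form should stay bounded away from the cusps. A weaker version, which allows the loss of an arbitrarily small power of the conductor, is the $L^p$-norm conjecture of Iwaniec and Sarnak \cite{iwasar}.

The fourth moment is by now well understood in the eigenvalue aspect. For Eisenstein series, Spinu \cite{spi} and Humphries \cite{hum} found its order of magnitude, and Djankovi\'c and Khan obtained the conjectured asymptotic, first for the regularized moment \cite{djakha} and then for the truncated one \cite{djakha2}. Humphries and Khan \cite{humkha} settled the case of dihedral forms. For Hecke Maass cusp forms, Ki \cite{ki} proved an essentially sharp upper bound and Zhu \cite{zhu} has recently proved the asymptotic. Fischer \cite{fis} obtained the analogue of Ki's bound in the depth aspect, where the level is a high power of a fixed prime.

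In this paper we study the next even moment. The route taken in \cite{djakha} is closed here, because the spectral coefficients of a cube are not central values of $L$-functions. To our knowledge, the literature contains no bound of the conjectured strength for the sixth moment of individual newforms or Eisenstein series on modular curves. We prove such a bound for twists in the depth aspect.

Let $\Gamma=\mathrm{SL}_2(\mathbb{Z})$ and $X=\Gamma\backslash\mathbb{H}$. Fix an odd prime $p$, let $q=p^n$ with $n\ge 2$, and let $\chi$ be a primitive character modulo $q$. The twist of a form $f$ for $\Gamma$ is
\begin{align*}
f_\chi(z)=\frac{1}{\tau(\overline{\chi})}\sum_{h \bmod q}\overline{\chi}(h)f\Big(z+\frac hq\Big),
\end{align*}
where $\tau(\overline\chi)$ is the Gauss sum. This operation multiplies the $m$-th Fourier coefficient by $\chi(m)$, and it takes a Hecke eigenform to a newform of level $q^2$ and character $\chi^2$. Let $d\mu_q$ be the hyperbolic probability measure on $\Gamma_0(q^2)\backslash\mathbb{H}$. For a fixed compact set $\Omega\subset X$, let $\Omega_q$ be its preimage under the covering $\Gamma_0(q^2)\backslash\mathbb{H}\to X$ given by $z\mapsto qz$, so that $\mu_q(\Omega_q)$ does not depend on $q$. The expected mean square of an Eisenstein series is of the order of the logarithm of its conductor (compare \cite{panyou}), so we put
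\begin{align*}
\tilde{E}_\chi(z,\thalf+iT)=\frac{E_\chi(z,\thalf+iT)}{\sqrt{\log q}},
\end{align*}
where $E(z,s)$ is the standard Eisenstein series for $\Gamma$.

\begin{theorem}\label{main}
For every primitive character $\chi$ modulo $q$ and every $1\le T\le q^{3/8}$, we have
\begin{align}
\label{sixth} \int_{\Omega_q}|\tilde{E}_\chi(z,\thalf+iT)|^6\,d\mu_q\ll \log^2 q,
\end{align}
and for any fixed $0<\nu<6$ we have
\begin{align}
\label{lower} \int_{\Omega_q}|\tilde{E}_\chi(z,\thalf+iT)|^\nu\,d\mu_q\ll 1.
\end{align}
\end{theorem}

\noindent There is no average over $\chi$ or $T$, and no unproved hypothesis. To treat the two cases together, we write from now on
\begin{align*}
\cL_\nu=1 \ \text{ for } 0<\nu<6, \qquad \cL_6=\log^2q.
\end{align*}

\begin{theorem}\label{cusp}
Let $0<\nu\le 6$. If $u$ is a Maass cusp form for $\Gamma$ with eigenvalue $\frac14+T^2$ and $1\le T\le q^{3/8}$, then
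\begin{align}
\label{cuspline} \int_{\Omega_q}|u_\chi(z)|^\nu\,d\mu_q\ll \|u\|_4^\nu\,\cL_\nu .
\end{align}
If $f$ is a fixed cusp form for $\Gamma$, either Maass of weight $\kappa=0$ or holomorphic of weight $\kappa$, then
\begin{align}
\label{fixedline} \int_{\Gamma_0(q^2)\backslash\mathbb{H}}|y^{\kappa/2}f_\chi(z)|^\nu\,d\mu_q\ll_f \cL_\nu .
\end{align}
\end{theorem}

\noindent For a Hecke eigenform with $\|u\|_2=1$, we have $\|u\|_4\ll T^\ep$ by \cite[Theorem 1]{ki} and $\|u\|_4\ll 1$ by \cite[Theorem 1.1]{zhu}. Thus (\ref{sixth}) and (\ref{lower}) hold for $u_\chi$ too.

As a consequence (see section \ref{supsec}), for $z\in\Omega_q$ and the same range of $T$ we get
\begin{align}
\label{supnorm} \tilde{E}_\chi(z,\thalf+iT)\ll (qT\log q)^{\frac13}, \qquad u_\chi(z)\ll (qT\log q)^{\frac13}\|u\|_4.
\end{align}
For the newforms $u_\chi$, the general hybrid sup-norm bound of Saha \cite{sah} reads $q^{1/2+\ep}T^{5/12+\ep}$. The exponent $\frac13$ is the Weyl exponent, as in the bound of Blomer and Mili\'cevi\'c \cite{blomil} for $L(\thalf,f\otimes\chi)$. Six is therefore a natural limit: a bound of $q^\ep$ for any higher moment would lower the exponent in (\ref{supnorm}).

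We should say what is not achieved. We obtain upper bounds and not the Gaussian asymptotic for the sixth moment. The twist is also essential, and we prove nothing new about the untwisted series as $T\to\infty$.

Both theorems rest on an inequality in which automorphic forms do not appear. It says that twisting turns a fourth moment bound into a sixth moment bound. Let $G=\GL_2(\Qp)$, let $I$ be the group of matrices in $\GL_2(\Zp)$ with lower left entry divisible by $p$, and let $m(q,h)=\smat{q}{h}{0}{1}$.

\begin{theorem}\label{propo}
Let $G$ act on the right on a probability space $(\cX,\mu)$, preserving $\mu$. Let $\Phi\in L^4(\cX)$ be invariant under $I$, and put
\begin{align*}
\Phi_\chi(x)=\frac{1}{\sqrt q}\sum_{h \bmod q}\overline{\chi}(h)\Phi(xm(q,h)), \qquad \cA(x)=\frac1q\sum_{h \bmod q}|\Phi(xm(q,h))|^2.
\end{align*}
Then for $B\ge\|\Phi\|_4^2$ and $0<\nu\le 6$, we have
\begin{align}
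\label{propline} \int_{\cA\le B}|\Phi_\chi|^\nu\,d\mu\ll B^{\nu/2}\cL_\nu,
\end{align}
where the implied constant depends only on $p$ and $\nu$.
\end{theorem}

The proof balances two estimates. Write $q=rs$. On an orbit of the principal congruence subgroup of level $r$, the twist is a superposition of $s$ waves whose frequencies lie on a conic. The argument of Stein and Tomas \cite{tom} (see \cite{hicwri} for its analogue modulo prime powers) bounds the sixth moment on the orbit by the cube of the second, with the loss of a factor $s$. On the other hand, we show that the second moment over the orbit has variance $O(1/s)$. Hence the orbits on which it is unusually large have total measure $O(1/s)$. Every large value lies in such an orbit, and if we take the largest one then the second moment on it is still under control. The loss and the gain cancel exactly, at every scale.

The variance bound plays the part of the average bound for triple products of Bernstein and Reznikov \cite{berrez}. We get it from an exact orthogonality relation, related to the classical fact that $|\lambda(p)|=1$ for a newform with primitive character \cite{ogg}. The choice of the largest orbit is a Calder\'on--Zygmund stopping time, and we use it in the good-$\lambda$ form of Burkholder and Gundy \cite{burgun}. Square functions at successive scales are compared in a similar spirit in the high-low method of Guth, Maldague and Wang \cite{gmw}. Curvature is also what drives \cite{ki} and \cite{fis}, and the passage from short second moments to large values underlies Heath-Brown's twelfth moment \cite{hea} and its depth aspect analogue \cite{milwhi}.

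Implied constants may depend on $p$, $\nu$, $\Omega$ and the arbitrarily small $\ep>0$. The letters $q,r,s,b,d$ always denote powers of $p$.

\section{Preliminaries}

\subsection{Reduction to logarithmic phases}
Until the end of section \ref{largesec}, $\Phi$ is an $I$-invariant function in $L^4(\cX)$. For $r\ge p$, let $K(r)\subset I$ be the group of matrices congruent to the identity modulo $r$. An element $k=\smat{\alpha}{\beta}{\gamma}{\delta}$ of $I$ acts on $\Zp$ by the isometry $kh=(\alpha h+\beta)/(\gamma h+\delta)$. We have
\begin{align*}
m(q,kh)^{-1}\,k\,m(q,h)=\begin{pmatrix}\alpha-\gamma\cdot kh&0\\ \gamma q&\gamma h+\delta\end{pmatrix}\in I,
\end{align*}
and so
\begin{align}
\label{equiv} \Phi(xkm(q,h))=\Phi(xm(q,kh)).
\end{align}
Note that $\Phi(xm(q,h))$ depends only on $h$ modulo $q$, and that
\begin{align*}
m(s,c)m(r,h)=m(rs,c+sh).
\end{align*}

Let $e(\cdot)$ be the standard character of $\Qp/\Zp$, and let $\cR$ be the ring of power series over $\Zp$ whose coefficients tend to zero. If $\psi$ is a power series converging on $\Zp$ with $\psi'\in\cR$, then
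\begin{align}
\label{taylor} \psi(h+y)\equiv\psi(h)+\psi'(h)y \pmod{y^2} \qquad \text{for } h\in\Zp,\ y\in p\Zp.
\end{align}
Indeed the $j$-th term of the Taylor series lies in $j^{-1}y^j\Zp$, and $j^{-1}y^{j-2}\in\Zp$ for $j\ge2$ because $p$ is odd.

By a \emph{sum of modulus $q$} we mean a function on $\cX$ of the form
\begin{align}
\label{wdef} W(x)=\frac1{\sqrt q}\sum_{h \bmod q}v(h)\Phi(xm(q,h)),
\end{align}
where $q\ge p$ and
\begin{align*}
v(h)=e\Big(\frac{\ell(h)}{q}\Big), \qquad \ell(h)=\frac at\log(1+th), \qquad a\in\Zp^\times, \quad 0\ne t\in p\Zp.
\end{align*}
Here $\ell\in\cR$ and $\ell'(h)=a/(1+th)$.

The logarithm is an isomorphism from $1+p\Zp$ to $p\Zp$, and $\chi$ is primitive. Hence there is a unit $a_0$ such that
\begin{align*}
\overline\chi(c+ph)=\overline\chi(c)\,e\Big(\frac{a_0\log(1+ph/c)}{q}\Big)
\end{align*}
for $1\le c<p$. It follows that
\begin{align}
\label{split} \Phi_\chi(x)=\frac1{\sqrt p}\sum_{c=1}^{p-1}\overline\chi(c)\,W^{(c)}(xm(p,c)),
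\end{align}
where each $W^{(c)}$ is a sum of modulus $q/p$. It is therefore enough to study the sums (\ref{wdef}), and we now fix one of them.

\subsection{Square functions}
For a factorization $q=rs$ and a class $c$ modulo $s$, put
\begin{align*}
W_c(x)=\frac1{\sqrt r}\sum_{\substack{h \bmod q\\ h\equiv c \bmod s}}v(h)\Phi(xm(q,h)), \qquad g_r(x)=\frac1s\sum_{c \bmod s}|W_c(x)|^2.
\end{align*}
Thus $g_q=|W|^2$, while $g_1(x)$ is the mean of $|\Phi(xm(q,h))|^2$ over $h$. By Cauchy--Schwarz,
\begin{align}
\label{doubling} |W|^2\le sg_r, \qquad g_r\le pg_{r/p} \quad (r\ge p).
\end{align}
Our class of sums is stable under this subdivision. For $c\in\Zp$ we have
\begin{align*}
\ell(c+sh)=\ell(c)+s\,\frac{a_1}{t_1}\log(1+t_1h), \qquad a_1=\frac a{1+tc}, \quad t_1=\frac{ts}{1+tc}.
\end{align*}
So for $r\ge p$,
\begin{align}
\label{selfsim} W_c(x)=v(c)\,W^*(xm(s,c)),
\end{align}
where $W^*$ is a sum of modulus $r$ depending on $c$.

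For $k\in I$, write $u_k(h)=v(kh)\overline{v(h)}$. If $k\in K(r)$, then $kh-h$ lies in $r\cR$, and hence so does $\ell(kh)-\ell(h)$. Therefore $u_k$ is periodic modulo $s$, and (\ref{equiv}) gives
\begin{align}
\label{waves} W(xk^{-1})=\frac1{\sqrt s}\sum_{c \bmod s}u_k(c)W_c(x) \qquad \text{for } k\in K(r).
\end{align}

\begin{lemma}\label{orth}
Let $d<q$, and let $J$ be a group with $K(q/d)\subset J\subset I$. If $h_1\not\equiv h_2 \bmod d$, then the functions $k\mapsto u_k(h_1)$ and $k\mapsto u_k(h_2)$ are orthogonal in $L^2(J)$.
\end{lemma}

\begin{proof}
The hypothesis forces $d\ge p$ and $q\ge p^2$. The number $\rho=q/(p(h_2-h_1))$ is divisible by $q/d$. So for $j\in\mathbb{Z}$, the map $h\mapsto h+j\rho(h-h_1)$ is given by a matrix $k_j\in K(q/d)$. It fixes $h_1$ and sends $h_2$ to $h_2+jq/p$. For $k\in I$, the derivative $(\ell\circ k)'$ lies in $\cR$ and takes unit values. By (\ref{taylor}),
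\begin{align*}
v(kk_jh_2)=v(kh_2)\,e\Big(\frac{j\,(\ell\circ k)'(h_2)}{p}\Big).
\end{align*}
Replacing $k$ by $kk_j$ in $\int_Jv(kh_1)\overline{v(kh_2)}\,dk$ and averaging over $0\le j<p$, we see that this integral is zero.
\end{proof}

Let $dk$ be the Haar probability measure on $K(r)$. By (\ref{waves}) and Lemma \ref{orth} with $d=s$, we get
\begin{align}
\label{mart} g_r(x)=\int_{K(r)}|W(xk)|^2\,dk \qquad \text{for } p\le r\le q.
\end{align}
In particular $g_r$ is $K(r)$-invariant, and $g_p,g_{p^2},\ldots,g_q$ is a martingale.

\subsection{A restriction estimate}
The next lemma expresses the curvature of the phase.

\begin{lemma}\label{curv}
Let $q=rs$ with $r\ge p$, and let $p\le d\le s$. There is a group $J$ with $K(q/d)\subset J\subset K(r)$, of index at least $(s/d)^2$ in $K(r)$, with the following properties. If $k\in J$, then $u_k$ is periodic modulo $d$. If $k\in K(r)$ and $k\notin J$, then
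\begin{align}
\label{decay} \Big|\int_{\Zp}u_k(h)\,dh\Big|\le d^{-\frac12}.
\end{align}
\end{lemma}

\begin{proof}
The group $\GL_2(\Zp)$ acts on the polynomials of degree at most two over $\Zp$ by
\begin{align*}
Q_k(h)=\frac{(\gamma h+\delta)^2}{\det k}\,Q(kh),
\end{align*}
and this action preserves the discriminant. Take $Q(h)=1+th$, so that $(\ell\circ k)'=a/Q_k$. Let $J$ be the stabilizer in $K(r)$ of $Q$ modulo $q/d$. It contains $K(q/d)$. For $k=\smat{\alpha}{0}{\gamma}{1}$, the constant and linear coefficients of $Q_k$ are $1/\alpha$ and $t+2\gamma/\alpha$. As $\alpha-1$ and $\gamma$ range over $r\Zp$, this pair takes $(s/d)^2$ values modulo $q/d$. This proves the claim about the index.

For $k\in K(r)$, write $Q_k-Q=A_0+A_1h+A_2h^2$, where the $A_i$ are divisible by $p$. Comparing discriminants gives
\begin{align*}
4(1+A_0)A_2=A_1(2t+A_1),
\end{align*}
so that $A_2\in pA_1\Zp$. We have $u_k=e(\psi/q)$, where $\psi=\ell\circ k-\ell$ and
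\begin{align*}
\psi'(h)=-\frac{a(A_0+A_1h+A_2h^2)}{Q(h)Q_k(h)}, \qquad QQ_k\in1+p\cR.
\end{align*}
If $k\in J$, then $\psi'\in(q/d)\cR$, and $u_k$ is periodic modulo $d$ by (\ref{taylor}).

If $k\notin J$, then $\psi'=(q/D)\lambda$, where $D\ge pd$ is a power of $p$ and $\lambda\in\cR$ reduces modulo $p$ to a nonzero polynomial of degree at most one. Let $D_1$ be the least power of $p$ with $D_1^2\ge D$. By (\ref{taylor}),
\begin{align*}
u_k(h+D_1y)=u_k(h)\,e\Big(\frac{\lambda(h)y}{D/D_1}\Big) \qquad \text{for } y\in\Zp.
\end{align*}
Integrating over $y$, we bound the left hand side of (\ref{decay}) by the measure of the set of $h$ with $\lambda(h)\equiv0 \bmod D/D_1$. By Hensel's lemma this is at most $D_1/D\le(p/D)^{1/2}\le d^{-1/2}$.
\end{proof}

\begin{lemma}\label{restr}
Let $q=rs$ with $r\ge p$. For $x\in\cX$ and $V>0$, the Haar probability measure of $\{k\in K(r):|W(xk)|>V\}$ is at most
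\begin{align*}
\min\Big(\frac{g_r(x)}{V^2},\ \frac{8p\,s\,g_r(x)^3}{V^6}\Big).
\end{align*}
\end{lemma}

\begin{proof}
Write $\sigma$ for this measure and $g=g_r(x)$. The first bound follows from (\ref{mart}). For the second we may assume $V^2<sg$, since otherwise $\sigma=0$ by (\ref{doubling}). Let $d\ge p$ be the power of $p$ with
\begin{align}
\label{dchoice} \frac{4s^2g^2}{V^4}\le d<\frac{4ps^2g^2}{V^4}.
\end{align}
It suffices to show that $\sigma\le 2gd/(sV^2)$. For $d\ge s$ this follows from the first bound. So suppose $d<s$, and let $J$ be given by Lemma \ref{curv}.

For $k\in K(r)$, let $\eta(k)=|W(xk^{-1})|/W(xk^{-1})$ if $|W(xk^{-1})|>V$, and let $\eta(k)=0$ otherwise. By (\ref{waves}) and Cauchy--Schwarz,
\begin{align}
\nonumber V^2\sigma^2&\le sg\int_{\Zp}\Big|\int_{K(r)}\eta(k)u_k(h)\,dk\Big|^2dh\\
\label{tt} &=sg\int_{K(r)}\int_{K(r)}\eta(k_1)\overline{\eta(k_2)}\int_{\Zp}u_{k_1k_2^{-1}}(h)\,dh\,dk_1\,dk_2.
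\end{align}
In the last step we used that $k_2$ preserves the measure on $\Zp$. By (\ref{decay}), the pairs with $k_1k_2^{-1}\notin J$ contribute at most $\sigma^2d^{-1/2}$ to the triple integral. The pairs in a given coset $Jk_0$ contribute
\begin{align*}
\frac1d\sum_{c \bmod d}\Big|\int_J\eta(kk_0)u_k(c)\,dk\Big|^2\le\frac1d\Big(\frac ds\Big)^2\int_J|\eta(kk_0)|^2\,dk.
\end{align*}
Here $dk$ is still the measure on $K(r)$, so that $J$ has measure at most $(d/s)^2$, and we used Lemma \ref{orth} and Bessel's inequality. The sum over all cosets is at most $\sigma d/s^2$. Thus (\ref{tt}) and (\ref{dchoice}) give
\begin{align*}
V^2\sigma^2\le sg\,\sigma^2d^{-\frac12}+\frac{gd\sigma}{s}\le\frac12V^2\sigma^2+\frac{gd\sigma}{s},
\end{align*}
which is what we needed.
\end{proof}

\section{The variance}

For a sum of modulus $q\ge p^2$, we call
\begin{align}
\label{topdiff} g_q-g_{q/p}=\frac1p\sum_{\substack{c_1,c_2 \bmod p\\ c_1\not\equiv c_2}}W_{c_1}\overline{W_{c_2}}
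\end{align}
its \emph{last increment}. Let $M(\Phi,q)$ be the supremum of $\|H\|_2^2$, where $H$ runs over the last increments of all sums formed from $\Phi$ whose modulus lies between $p^2$ and $q$, and let $M(\Phi,p)=0$. This is finite because $\Phi\in L^4(\cX)$. Since $g_{q/p}$ is a conditional expectation of $g_q$, we have
\begin{align}
\label{hl4} \|g_q-g_{q/p}\|_2^2\le\|W\|_4^4.
\end{align}
This section is devoted to the following estimate.

\begin{lemma}\label{var}
For any sum of modulus $q=rs$ with $r\ge p^2$, we have
\begin{align*}
\|g_r-g_p\|_2^2\le\frac{2M(\Phi,q)}{s}.
\end{align*}
\end{lemma}

\begin{proof}
The increments of a martingale are orthogonal. Summing a geometric series, we are reduced to proving that $\|g_r-g_{r/p}\|_2^2\le M(\Phi,q)/s$. We have
\begin{align*}
g_r-g_{r/p}=\frac1s\sum_{c \bmod s}H_c,
\end{align*}
where $H_c$ is the real valued function
\begin{align}
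\label{hc} H_c(x)=\frac1r\sum_{\substack{h_1,h_2 \bmod q\\ h_1\equiv h_2\equiv c \bmod s\\ h_1\not\equiv h_2 \bmod ps}}v(h_1)\overline{v(h_2)}\,\Phi(xm(q,h_1))\overline{\Phi(xm(q,h_2))}.
\end{align}
By (\ref{selfsim}), $H_c$ is a translate of the last increment of a sum of modulus $r$, and so $\|H_c\|_2^2\le M(\Phi,q)$. It therefore suffices to show that each $H_c$ is orthogonal to the sum of the others. Fix an integer $c$ and a power $b<s$ of $p$, and let $S$ be the sum of $H_{c_1}$ over the classes $c_1$ with $c_1-c\in b\Zp^\times$. We will prove that
\begin{align}
\label{key} \int_\cX H_c\,S\,d\mu=0.
\end{align}

For $0\le j<p$, put
\begin{align*}
k_j=m(b,c)\begin{pmatrix}1&0\\ jr/p&1\end{pmatrix}m(b,c)^{-1}.
\end{align*}
The middle matrix is in $I$ because $r\ge p^2$. Thus $k_j$ acts on the ball $c+b\Zp$ by the isometry
\begin{align*}
k_j(c+by)=c+\frac{by}{1+jry/p},
\end{align*}
which fixes $c$. Applying (\ref{equiv}) with modulus $q/b$ at the point $xm(b,c)$, we get
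\begin{align}
\label{equiv2} \Phi(xk_j^{-1}m(q,h))=\Phi(xm(q,k_j^{-1}h)) \qquad \text{for } h\equiv c \bmod b.
\end{align}
If $h=c+by$ is congruent to $c$ modulo $s$, then $k_jh-h$ is divisible by $by^2r/p$, hence by $qs/(pb)$, and hence by $q$. Therefore
\begin{align}
\label{fixed} H_c(xk_j^{-1})=H_c(x).
\end{align}

We turn to $S$. It is a sum of the shape (\ref{hc}) over the pairs $h_i=c+by_i$ with
\begin{align}
\label{pairs} y_1,y_2\in\Zp^\times, \qquad y_1-y_2\in(s/b)\Zp^\times.
\end{align}
This set of pairs is preserved by $k_j$. So by (\ref{equiv2}), $S(xk_j^{-1})$ is the same sum with $v(h_1)\overline{v(h_2)}$ replaced by $v(k_jh_1)\overline{v(k_jh_2)}$. For $h=c+by$, put $\psi(y)=b^{-1}(\ell(k_jh)-\ell(h))$. As power series in $y$, we have
\begin{align*}
\psi'(y)=\frac{a}{(1+t\cdot k_jh)(1+jry/p)^2}-\frac a{1+th}\equiv-\frac{2ajr}{p}\,y \pmod{r\cR},
\end{align*}
because $p\mid t$, $k_jh-h\in(r/p)\cR$ and $r\mid(r/p)^2$. Since $p\mid y_1-y_2$, we can apply (\ref{taylor}) to $r^{-1}(\psi(y)+ajry^2/p)$, which gives
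\begin{align*}
\psi(y_1)-\psi(y_2)\equiv-\frac{ajr}p(y_1^2-y_2^2) \pmod{r(y_1-y_2)}.
\end{align*}
We multiply by $b/q$ and use (\ref{pairs}) to obtain
\begin{align*}
v(k_jh_1)\overline{v(k_jh_2)}=v(h_1)\overline{v(h_2)}\,e\Big(\frac{j\xi}p\Big), \qquad \xi=-a(y_1+y_2)\frac{b(y_1-y_2)}s.
\end{align*}
As $y_1+y_2\equiv2y_1 \bmod p$, the number $\xi$ is a unit. Hence
\begin{align}
\label{killed} \sum_{j=0}^{p-1}S(xk_j^{-1})=0.
\end{align}
Now (\ref{key}) follows from (\ref{fixed}), (\ref{killed}) and the invariance of $\mu$ under the $k_j$.
\end{proof}

\noindent When $b\ge r$ and $j\neq 0$, the matrix $k_j$ is not in $\GL_2(\Zp)$. This is the point at which the action of the noncompact group $G$ is essential.

\section{The large values}\label{largesec}

\subsection{The stopping time}
Let $W$ be a sum of modulus $q$, and let $B>0$ and $L\ge2p$. Suppose that
\begin{align*}
g_1(x)\le B, \qquad |W(x)|^2>LB.
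\end{align*}
Then $g_p(x)\le pB$ by (\ref{doubling}), while $g_q(x)>2pB$. Let $r\ge p^2$ be least such that $g_r(x)>2pB$. By (\ref{doubling}) again, $x$ belongs to
\begin{align*}
\cX_r=\{g_p\le pB,\ \ 2pB<g_r\le2p^2B\}.
\end{align*}
This set is $K(r)$-invariant by (\ref{mart}), and $g_r-g_p>B$ on it. Averaging over $K(r)$ and applying Lemma \ref{restr} at each point of $\cX_r$, we get
\begin{align}
\label{goodl} \mu\{|W|^2>LB,\ g_1\le B\}\ll\sum_{\substack{rs=q\\ r\ge p^2}}\min\Big(\frac1L,\frac s{L^3}\Big)\,\mu\{g_r-g_p>B\}.
\end{align}
We use this in two ways, each time together with Lemma \ref{var} and the bound
\begin{align*}
\sum_{s=1,p,p^2,\ldots}\frac1s\min\Big(\frac1L,\frac s{L^3}\Big)\ll\frac{\log L}{L^3}.
\end{align*}
First, Chebyshev's inequality gives
\begin{align}
\label{tail} \mu\{|W|^2>LB,\ g_1\le B\}\ll\frac{M(\Phi,q)}{B^2}\,\frac{\log L}{L^3}.
\end{align}
Second, we multiply (\ref{goodl}) by $2L^2B$ and integrate over $B>0$. Adding the contribution of the set $\{g_1>B\}$, we find that
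\begin{align*}
\|W\|_4^4\le L^2\|g_1\|_2^2+O\Big(M(\Phi,q)\frac{\log L}L\Big).
\end{align*}
We fix $L$ large in terms of $p$, and conclude that
\begin{align}
\label{absorb} \|W\|_4^4\le\tfrac14M(\Phi,q)+O(\|g_1\|_2^2).
\end{align}

\subsection{Proof of Theorem \ref{propo}}
We state the last step separately, as we will need it again.

\begin{lemma}\label{last}
The bound (\ref{propline}) holds for every $B>0$ such that $M(\Phi,q)\ll B^2$.
\end{lemma}

\begin{proof}
Suppose that $\cA(x)\le B$ and $|\Phi_\chi(x)|^2>LB$, where $L\ge2p^3$. By (\ref{split}), there is a $c$ such that $|W^{(c)}|^2>LB/p$ at the point $xm(p,c)$. At the same point, the function $g_1$ attached to $W^{(c)}$ is at most $pB$. By (\ref{tail}) with $pB$ and $L/p^2$ in place of $B$ and $L$, we get
\begin{align*}
\mu\{|\Phi_\chi|^2>LB,\ \cA\le B\}\ll\frac{\log L}{L^3}.
\end{align*}
The set on the left is empty for $L\ge q$, because $|\Phi_\chi|^2\le q\cA$. Thus
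\begin{align*}
\int_{\cA\le B}|\Phi_\chi|^\nu\,d\mu\ll B^{\nu/2}\Big(1+\int_1^qL^{\frac\nu2-4}\log L\,dL\Big)\ll B^{\nu/2}\cL_\nu,
\end{align*}
as required.
\end{proof}

For any sum we have $\|g_1\|_2\le\|\Phi\|_4^2$, by Minkowski's inequality. We apply (\ref{hl4}) and (\ref{absorb}) to all sums whose modulus lies between $p^2$ and $q$, getting
\begin{align*}
M(\Phi,q)\le\tfrac14M(\Phi,q)+O(\|\Phi\|_4^4).
\end{align*}
Since $M(\Phi,q)$ is finite, it is $O(\|\Phi\|_4^4)$. Theorem \ref{propo} now follows from Lemma \ref{last}.

\section{The automorphic forms}

\subsection{Passage to the adeles}
We take $\cX=\GL_2(\mathbb{Q})\mathbb{R}_{>0}\backslash\GL_2(\mathbb{A})$ with its invariant probability measure. The group $G$ acts by right translation at the place $p$. Let $x\mapsto z(x)$ be the projection from $\cX$ to $\cX/\mathrm{SO}(2)\GL_2(\widehat{\mathbb{Z}})=X$. A function $f$ on $X$ lifts to the $\GL_2(\Zp)$-invariant function $\Phi(x)=f(z(x))$.

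If $x$ is represented by $g_\infty\in\GL_2^+(\mathbb{R})$ with $g_\infty i=qz$, then $\Phi(xm(q,h))=f(z-h/q)$ for $h\in\mathbb{Z}$. Hence $|\Phi_\chi(x)|=|f_\chi(z)|$. By (\ref{equiv}), $|\Phi_\chi|$ is invariant under the matrices in $\GL_2(\widehat{\mathbb{Z}})$ which are diagonal modulo $q$. The determinant maps this group onto $\widehat{\mathbb{Z}}^\times$, and its intersection with $\Gamma$ is the conjugate of $\Gamma_0(q^2)$ by $z\mapsto qz$. So strong approximation gives
\begin{align}
\label{adelic} \int_{\Omega_q}|f_\chi|^\nu\,d\mu_q=\int_{z(x)\in\Omega}|\Phi_\chi|^\nu\,d\mu.
\end{align}
This also holds with $\Omega=X$. It holds as well for a holomorphic form, with $\Phi$ its usual adelic lift and $y^{\kappa/2}f_\chi$ in place of $f_\chi$. The lift of a fixed cusp form is bounded, so Theorem \ref{propo} with $B=\|\Phi\|_\infty^2$ proves (\ref{fixedline}).

\subsection{Cusp forms and truncated Eisenstein series}
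Let $\hgt(z)=\max_{\gamma\in\Gamma}\Im(\gamma z)$, and let $c_T(y)$ be the constant term of $E(z,\thalf+iT)$, which satisfies $|c_T(y)|\le2\sqrt y$. We truncate at height $p$, writing
\begin{align}
\label{trunc} E(z,\thalf+iT)=E^\flat(z)+C(z),
\end{align}
where $C(z)=c_T(\hgt(z))$ if $\hgt(z)>p$, and $C(z)=0$ otherwise. By Spinu \cite{spi} and Humphries \cite{hum}, or by the main theorem of \cite{djakha2}, we have
\begin{align}
\label{spinu} \|E^\flat\|_4^4\ll\log^2(2T) \qquad \text{for } T\ge1.
\end{align}

Let $f$ be either $E^\flat$ or the form $u$ of Theorem \ref{cusp}, which we may normalize by $\|u\|_4=1$. To apply Theorem \ref{propo}, we must bound $\cA(x)$ for $z(x)\in\Omega$. Let $\cT_q$ be the Hecke operator which averages over the $q(1+1/p)$ sublattices with cyclic quotient of order $q$. Then $\cA(x)\le2\,(\cT_q|f|^2)(z(x))$. The bound $\frac7{64}$ of Kim and Sarnak \cite[Appendix 2]{kim} towards the Ramanujan conjecture shows that $\cT_q$ has norm $O(q^{-25/64+\ep})$ on the functions of mean zero in $L^2(X)$.

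Let $D(z)\subset\mathbb{H}$ be the disc of radius $1/T$ about $z$. By the interior estimate for elliptic equations, a Laplace eigenfunction $F$ on $D(z)$ with eigenvalue $\frac14+T^2$ satisfies
\begin{align}
\label{elliptic} |F(z)|^2\ll T^2\int_{D(z)}|F|^2\,\frac{dx\,dy}{y^2}.
\end{align}
This holds for $E^\flat$ too if we add $O(1)$ on the right. Indeed, $E^\flat$ is an eigenfunction on $D(z)$ unless the disc contains a point of height $p$, and in that case $E^\flat=E+O(1)$ on the disc. Integration over $D(z)$ commutes with $\cT_q$, and for $z\in\Omega$ the disc maps to $X$ with bounded multiplicity. We separate the mean value of $|f|^2$ and apply Cauchy--Schwarz to the rest, getting
\begin{align*}
(\cT_q|f|^2)(z)\ll1+\|f\|_2^2+Tq^{-\frac{25}{64}+\ep}\|f\|_4^2\ll1+\|f\|_4^2
\end{align*}
for $z\in\Omega$ and $T\le q^{3/8}$. By Theorem \ref{propo} and (\ref{adelic}), it follows that
\begin{align*}
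\int_{\Omega_q}|f_\chi|^\nu\,d\mu_q\ll(1+\|f\|_4)^\nu\cL_\nu.
\end{align*}
This completes the proof of Theorem \ref{cusp}. By (\ref{spinu}), it also shows that
\begin{align}
\label{flatbound} \int_{\Omega_q}|E^\flat_\chi|^\nu\,d\mu_q\ll(\log q)^{\nu/2}\cL_\nu.
\end{align}

\subsection{The constant term}
It remains to prove (\ref{flatbound}) with $C$ in place of $E^\flat$. The function $C$ is not in $L^4(X)$, so we will work with Lemma \ref{last} directly.

Write $\hgt(x)=\hgt(z(x))$ and $C(x)=C(z(x))$. A representative $(g_\infty,g_{\mathrm{fin}})$ of $x$ determines the lattice $g_\infty^{-1}(\mathbb{Q}^2\cap g_{\mathrm{fin}}\widehat{\mathbb{Z}}^2)$, and $\hgt(x)$ is its covolume divided by the squared length of a shortest nonzero vector. Put $x^-=xm(p,0)^{-1}$. Then $z(x^-)$ is one of the $p+1$ Hecke neighbours of $z(x)$, and it depends only on $xI$. We always have $\hgt(x^-)\le p\hgt(x)$, and if $\hgt(x)>p$ then $\hgt(x^-)=p^{\pm1}\hgt(x)$. Define the $I$-invariant function
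\begin{align*}
\Psi(x)=C(x)-c_T\Big(\frac{\hgt(x^-)}p\Big)\mathbf{1}_{\hgt(x^-)>p^2}.
\end{align*}
At the point $xm(q,h)$, the subtracted term depends only on $h$ modulo $q/p$. As $\chi$ is primitive, $C$ and $\Psi$ have the same twist. Moreover
\begin{align}
\label{psiprop} |\Psi(x)|^2\le16\hgt(x), \qquad \Psi(x)=0 \ \text{ unless } \ \hgt(x)>\max(p,\hgt(x^-)).
\end{align}
Let $\Psi_Y=\Psi\cdot\mathbf{1}_{\hgt\le Y}$, which is a bounded function.

\begin{lemma}\label{lattice}
Let $r\ge p$ and $x\in\cX$. Then
\begin{align}
\label{latsum} \frac1r\sum_{h \bmod r}|\Psi_r(xm(r,h))|^2\ll\log r.
\end{align}
There is at most one $h$ modulo $r$ with $(\Psi-\Psi_r)(xm(r,h))\ne0$, and for this $h$ we have $\hgt(xm(r,h))=r\hgt(x)$.
\end{lemma}

\begin{proof}
Scale the lattice $\Lambda$ of $x$ to have covolume one. The points $xm(r,h)$ correspond to distinct sublattices $\Lambda_h$, with $\Lambda/\Lambda_h$ cyclic of order $r$. The point $(xm(r,h))^-$ corresponds to the unique lattice $\Lambda_h^-\subset\Lambda$ which contains $\Lambda_h$ with index $p$.

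Suppose that $\Psi(xm(r,h))\ne0$, and let $w$ be a shortest nonzero vector of $\Lambda_h$. If $w/p$ were in $\Lambda$, it would be in $\Lambda_h^-$. Then $\Lambda_h^-$ would have greater height than $\Lambda_h$, contrary to (\ref{psiprop}). Since the index of $\Lambda_h$ is a power of $p$, it follows that $w$ is primitive in $\Lambda$. Hence $\Lambda_h=\mathbb{Z}w+r\Lambda$, so that $\pm w$ determines $h$. The height of $\Lambda_h$ is $r/|w|^2$.

The left hand side of (\ref{latsum}) is therefore at most $16\sum|w|^{-2}$, summed over the primitive $w\in\Lambda$ with $1\le|w|^2\le r$. For $Z\ge1$ there are $O(Z)$ primitive vectors with $|w|^2\le Z$, because any two of them make an angle of at least $1/Z$. This gives (\ref{latsum}). The terms of height greater than $r$ have $|w|<1$. Such a primitive vector is unique up to sign and is a shortest vector of $\Lambda$, which gives the second assertion.
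\end{proof}

We claim that
\begin{align}
\label{mstar} M^*:=\sup_{Y\le q}M(\Psi_Y,q)\ll\log^2q.
\end{align}
The supremum is finite because $|\Psi_Y|\le4\sqrt q$. Let $H$ be the last increment of a sum of modulus $r$ formed from $\Psi_Y$, where $p^2\le r\le q$ and $Y\le q$. Let $W'$ be the sum with the same modulus and phase formed from $\Psi_{\min(Y,r)}$, and mark the objects attached to $W'$ with a prime. By (\ref{latsum}) we have $g_1'\ll\log q$. So (\ref{hl4}) and (\ref{absorb}) give
\begin{align}
\label{hprime} \|H'\|_2^2\le\tfrac14M^*+O(\log^2q).
\end{align}

By Lemma \ref{lattice}, the two sums differ at a given point $x$ in at most one term. That term is $O(\hgt(x)^{1/2})$, and it is absent unless $\hgt(x)\le q$. There are no diagonal terms in (\ref{topdiff}), so its square does not occur in $H-H'$. Thus
\begin{align*}
|H(x)-H'(x)|^2\ll\hgt(x)\,\mathbf{1}_{\hgt(x)\le q}\ g'_{r/p}(x).
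\end{align*}
The height is $K(p)$-invariant, and by (\ref{mart}) the average of $g'_{r/p}$ over $K(p)$ is $g'_p\le pg_1'\ll\log q$. Therefore
\begin{align}
\label{hdiff} \|H-H'\|_2^2\ll\log q\int_{\hgt\le q}\hgt(x)\,d\mu\ll\log^2q.
\end{align}
From (\ref{hprime}) and (\ref{hdiff}) we get $M^*\le\frac12M^*+O(\log^2q)$, which proves (\ref{mstar}).

For the function $\Psi_q$ we have $\cA\ll\log q$ everywhere, by (\ref{latsum}). In view of (\ref{mstar}), Lemma \ref{last} applies with $B\asymp\log q$ and gives
\begin{align*}
\int_\cX|(\Psi_q)_\chi|^\nu\,d\mu\ll(\log q)^{\nu/2}\cL_\nu.
\end{align*}
By Lemma \ref{lattice} and (\ref{psiprop}), the twist of $\Psi-\Psi_q$ is at most $4\hgt(x)^{1/2}$ in absolute value, and this is $O(1)$ for $z(x)\in\Omega$. So (\ref{flatbound}) holds for $C_\chi$. By (\ref{trunc}), the proof of Theorem \ref{main} is complete.

\subsection{The sup-norm}\label{supsec}
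Let $F$ be $\tilde E_\chi(\cdot,\thalf+iT)$ or $u_\chi/\|u\|_4$, and let $\Omega'$ be the set of points within distance one of $\Omega$. For $z\in\Omega_q$, the disc $D(z)$ maps into $\Omega'_q$ with bounded multiplicity. The area of $\Gamma_0(q^2)\backslash\mathbb{H}$ is $O(q^2)$. By (\ref{elliptic}), H\"older's inequality and Theorems \ref{main} and \ref{cusp},
\begin{align*}
|F(z)|^6\ll T^2\int_{D(z)}|F|^6\,\frac{dx\,dy}{y^2}\ll(qT)^2\int_{\Omega'_q}|F|^6\,d\mu_q\ll(qT\log q)^2,
\end{align*}
which is (\ref{supnorm}).

\end{document}
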